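\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tO}{\tilde O}
\newcommand{\LST}{\mathrm{LST}}

\title{The NS5-brane limit of the plane wave matrix model:\\ corrected scaling and proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the double scaling limit in which the plane wave matrix model (PWMM) is expected to describe $D$ spherical NS5-branes. This limit has been stated as $N\to\infty$ with $N\lambda^{-5/8}e^{-\pi(8\lambda)^{1/4}/D}$ fixed. For the eigenvalue integral of the quarter-BPS sector, we show that this prescription sends the effective string coupling to zero, and that the power $5/8$ has to be replaced by $3/8$. The cause is a logarithmic shift of the edge of the eigenvalue distribution. We obtain the normalization of the coupling in closed form for every $D$. We then prove that the corrected limit exists at any value of the coupling and for any fixed vacuum of the fivebrane theory. The proof gives error bounds and uses neither the genus expansion nor an assumption on the support of the eigenvalues.
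\end{abstract}

\tableofcontents

\section{Introduction}

The type IIA little string theory (LST) describes decoupled NS5-branes and has no known Lagrangian. Lin and Maldacena \cite{LM} constructed its gravity dual on $R\times S^5$, together with the duals of the vacua of the plane wave matrix model (PWMM) \cite{BMN}. Ling et al.\ \cite{Ling} found that the first geometry is a limit of the second. They proposed that the corresponding limit of PWMM, the NS5-brane limit, defines LST.

Asano, Ishiki, Matsumoto, Shimasaki and Watanabe \cite{AIMSW} extended the proposal to general vacua. A vacuum of PWMM is a representation of $SU(2)$. Let $D$ be the dimension of its largest irreducible component, $N$ the multiplicity of that component, and $\lambda=g^2N$. The limit of \cite{AIMSW} is
\begin{align}
N\to\infty,\qquad
\tilde g_s=\frac{\lambda^{5/8}}{N}\,e^{\pi(8\lambda)^{1/4}/D}\ \text{ fixed},
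\label{old}
\end{align}
with $D$ and the smaller components unchanged. Their evidence was a planar analysis and a Monte Carlo study of the eigenvalue integral which localization gives for a quarter-BPS sector \cite{loc,emergent}.

The closest work to ours is the recent paper of Asano, Ishiki and Shimasaki \cite{AIS}. They integrated out the eigenvalues of the largest block and found that the remaining ones are described by an integral with a $\cosh$ potential. They expressed the strength of the potential through the endpoint $x_m$ of the planar distribution, and recovered \eqref{old} by setting $x_m=(8\lambda)^{1/4}$. Their derivation proceeds order by order in $1/N$. It assumes that the distribution has one cut and that the remaining eigenvalues stay far from its ends.

In this paper, we improve on these results in two ways. First, we show that the quantity to be fixed is not $\tilde g_s$ but
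\begin{align}
g_{\LST}=\frac{\lambda^{3/8}}{c_DN}\,e^{\pi(8\lambda)^{1/4}/D},
\qquad
c_D=2^{51/8}e^{-8/3}\sqrt D\;\frac{\Gamma(1+\frac1D)}{\Gamma(1+\frac1{2D})^2}.
\label{new}
\end{align}
The endpoint enters through $e^{-\pi x_m/D}$, so it is needed up to an additive error that tends to zero. Its first correction is $-\frac D\pi\log\lambda^{1/4}$, which changes the power of $\lambda$. As a result, the limit \eqref{old} is degenerate: the coupling vanishes like $1/\log N$ for every $\tilde g_s$.

Second, we prove that at fixed $g_{\LST}\in(0,\infty)$ the full eigenvalue integral converges to an integral of the form found in \cite{AIS}. The proof holds for every $D\ge2$, for all fixed multiplicities of the smaller blocks, and for all observables of those blocks that grow at most exponentially.

The logarithm is the analogue of Kirchhoff's edge correction for a circular capacitor, which Hutson proved by means of an approximate solution \cite{Hutson}. The matching of bulk and edge solutions is a well-developed method \cite{matching}, also used in \cite{AIS}, and a logarithmic shift of the edge is known in Hoppe's matrix model \cite{OF}. For the fluctuations, we adapt the loop equation method for log-gases \cite{loop}.

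This paper is organized as follows. Section 2 introduces the eigenvalue integrals. Section 3 computes the effective coupling from the planar problem. Section 4 controls the non-planar effects and establishes the limit. Section 5 discusses the results. Two estimates are derived in the appendices.

\section{Eigenvalue integrals for PWMM and LST}

We write $\hat f(k)=\int e^{ikx}f(x)dx$ and denote convolution by $*$. The letters $c$ and $C$ stand for positive constants independent of $N$ and $\lambda$.

\subsection{The quarter-BPS sector of PWMM}

Consider the vacuum in which the irreducible representation of dimension $D_s$ occurs $N_2^{(s)}$ times, where $D_1<\dots<D_{\Lambda+1}=D$, $N_2^{(\Lambda+1)}=N$ and $\Lambda\ge1$. Localization leaves one Hermitian matrix $M_s$ of size $N_2^{(s)}$ for each block. Let $x_1,\dots,x_N$ be the eigenvalues of $M_{\Lambda+1}$ and $y_1,\dots,y_n$ all the others. We put $d_a=D_s$ if $y_a$ belongs to $M_s$. Up to a constant factor, the integral of \cite{loc} with an insertion $F(y)$ is
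\begin{align}
Z[F]&=\int d^Nx\,d^ny\,F(y)\exp\Big[-H(x)-\sum_a\frac{2d_a}{g^2}y_a^2\nonumber\\
&\hspace{30mm}-\sum_{a<a'}K_{d_ad_{a'}}(y_a-y_{a'})-\sum_{a,i}K_{d_aD}(y_a-x_i)\Big],
\label{Z}\\
H(x)&=\frac{2D}{g^2}\sum_ix_i^2+\sum_{i<j}K(x_i-x_j),\qquad K=K_{DD}.\nonumber
\end{align}
The conventions are those of \cite{AIMSW}. For $p\le q$, the one-loop determinant gives
\begin{align}
K_{pq}(x)=K_{qp}(x)&=-\sum_{j=0}^{2p}m_j\log\big(x^2+(q-p+j)^2\big),\nonumber\\
\hat K_{pq}(k)&=\frac{4\pi}{|k|}\tanh\frac{|k|}2\,\sinh(p|k|)\,e^{-q|k|},
\label{K}
\end{align}
where $m_0=m_{2p}=1$ and $m_j=2(-1)^j$ otherwise. All our results are statements about \eqref{Z}.

We will use three properties of $K$. First, $K=-2\log|x|+S(x)$, where $S'$ and $S''$ are analytic and bounded for $|\mathrm{Im}\,x|\le\frac12$. Second, $K=-2D/x^2+O(x^{-4})$ at infinity, and this expansion can be differentiated. Third,
\begin{align}
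\frac{c|k|}{1+k^2}\le\hat K(k)\le\frac{C|k|}{1+k^2}.
\label{Kbound}
\end{align}
In particular, $(f,h)_K=\int f\,(K*h)$ is an inner product. We call its norm $\|\cdot\|_K$.

As observed in \cite{AIS}, the interaction with the largest block factorizes as $K_{pD}=P_p*K$ for $p<D$, where
\begin{align}
\hat P_p(k)=\frac{\sinh pk}{\sinh Dk},\qquad
P_p(x)=\frac1{2D}\,\frac{\sin\frac{\pi p}D}{\cosh\frac{\pi x}D+\cos\frac{\pi p}D}.
\label{P}
\end{align}

\subsection{The planar problem}

The planar density of the $x_i$ is $\rho/g^2$, where $\rho$ minimizes
\begin{align}
I[\rho]=\int2Dx^2\rho+\frac12\|\rho\|_K^2,\qquad \rho\ge0,\quad\int\rho=\lambda.
\end{align}
We take $\lambda\ge1$. The kernel is bounded below and positive definite, so the standard arguments of potential theory apply \cite{ST}. The minimizer is unique, even and compactly supported, and there is a constant $\mu$ such that
\begin{align}
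U:=2Dx^2+K*\rho-\mu\ge0,\qquad U=0\ \text{ on }\mathrm{supp}\,\rho.
\label{EL}
\end{align}

The regularity of $\rho$ follows as in \cite{DKM}. Let $G(z)=\int\rho(dx)/(z-x)$ and $v(z)=4Dz+S'*\rho(z)$. Stationarity of $I$ under the vector field $1/(z-x)$ gives $G^2=\int v(x)\rho(dx)/(z-x)$, that is,
\begin{align}
(2G-v)^2=-Q,\qquad Q(z)=4\int\frac{v(z)-v(x)}{z-x}\rho(dx)-v(z)^2 .
\end{align}
Hence $\rho$ has the density $\sqrt{\max(Q,0)}/2\pi$, and $U$ is continuous. Since $|v'|\le C\lambda$, we have $\rho\le C\lambda$.

Suppose that $U$ vanishes on $[x-1,x+1]$, with $|x|\le\lambda$. The boundary value of $2G-v$ from above is $-U'-2\pi i\rho$, which is then purely imaginary on that interval. By Schwarz reflection, $2\pi\rho$ extends analytically to the disk of radius $\frac12$ around $x$, where it is bounded by $\sup|Q|^{1/2}\le C\lambda$. At such points, therefore,
\begin{align}
|\rho^{(j)}(x)|\le C_j\lambda\qquad(j\ge0).
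\label{smooth}
\end{align}

We define the inverse effective coupling by
\begin{align}
\gamma=\frac{2}{Dg^2}\int_0^\infty e^{-\pi x/D}\,U(x)\,dx .
\label{gamma}
\end{align}
Note that $\gamma/N$ depends only on $\lambda$ and $D$.

\subsection{The eigenvalue integral for LST}

The limit will be the integral of \cite{AIS}, which we write as
\begin{align}
Z_{\LST}[F]=\int d^ny\,F(y)\prod_{a<a'}e^{-\tilde K_{d_ad_{a'}}(y_a-y_{a'})}
\exp\Big[-\gamma\sum_a\sin\frac{\pi d_a}D\cosh\frac{\pi y_a}D\Big],
\label{ZLST}
\end{align}
with $\tilde K_{pq}=K_{pq}-P_p*P_q*K$. In \eqref{K}, the subtraction replaces $e^{-q|k|}$ by $\sinh((D-q)k)/\sinh Dk$. Expanding in $e^{-2D|k|}$ and using $\sum m_j=\sum jm_j=0$, one finds
\begin{align}
e^{-\tilde K_{pq}(y)}=\prod_{j=0}^{2p}
\left|\frac{\Gamma\big(\frac{2D-p-q+j+iy}{2D}\big)}{\Gamma\big(\frac{q-p+j+iy}{2D}\big)}\right|^{2m_j}
\qquad(p\le q).
\label{pair}
\end{align}
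This pair factor is continuous and bounded, and tends to $1$ at infinity. It is positive except for a double zero at $y=0$ when $p=q$.

\section{NS5-brane limit in the planar sector}

In this section, we show that as $\lambda\to\infty$ at fixed $D$,
\begin{align}
\boxed{\ \gamma=c_D\,N\lambda^{-3/8}e^{-\pi(8\lambda)^{1/4}/D}\,\big(1+\tO(\lambda^{-1/8})\big)\ }
\label{result1}
\end{align}
with $c_D$ as in \eqref{new}. Here $\tO$ denotes a bound up to a fixed power of $\log\lambda$. We build a trial density from an edge solution and a bulk solution, and then use convexity to compare it with the exact minimizer.

\subsection{Solution near the edge}

The reflection formula for the Gamma function gives $\hat K(k)=2\pi D|k|B(-ik)B(ik)$, where
\begin{align}
B(\kappa)=\frac{\exp\big[\frac{D\kappa}\pi\big(\log\frac{D\kappa}\pi-1\big)\big]}{\Gamma(1+\frac{D\kappa}\pi)}\;
\frac{\Gamma(\frac12+\frac\kappa{2\pi})}{\sqrt\pi\,\Gamma(1+\frac\kappa{2\pi})}.
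\end{align}
In the sector $|\arg\kappa|\le3\pi/4$, this function is analytic and has no zeros. It behaves as $1/(\sqrt D\kappa)$ at infinity, and near the origin
\begin{align}
\log B=\frac{D\kappa}\pi\Big(\log\frac{D\kappa}\pi-1+\gamma_E\Big)-\frac{\log2}\pi\kappa+O(\kappa^2),
\label{smallk}
\end{align}
where $\gamma_E$ is Euler's constant. Define $f$ and $u$, both zero for $t<0$, by
\begin{align}
\int_0^\infty e^{-\kappa t}f\,dt=\frac1{\kappa^{5/2}B(\kappa)},\qquad
\int_0^\infty e^{-\kappa t}u\,dt=\frac{2\pi D\,B(\kappa)}{\kappa^{3/2}}.
\label{fu}
\end{align}
The first function is the edge solution of \cite{AIS}.

We need their positivity. The integral representations of the digamma function give
\begin{align}
-\frac{B'}B=\int_0^\infty e^{-\kappa t}w(t)\,dt,\qquad
w(t)=\frac D{\pi t}-\frac1{e^{\pi t/D}-1}+\frac1{e^{\pi t}+1}\in(0,1).
\end{align}
Thus $B$ and $1/(\kappa B)$ are completely monotone. By Bernstein's theorem they are Laplace transforms of positive measures, and the second measure has an atom of weight $\sqrt D$ at the origin. Since $\kappa^{-3/2}$ is the transform of $2\sqrt{t/\pi}$, we conclude that $u$ is nonnegative and nondecreasing, and that $f\ge c\sqrt t$.

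To find the asymptotics, invert \eqref{fu} along the rays $\arg\kappa=\pm3\pi/4$, joined by an arc of radius $1/t$. This shows that $f$ and $u$ are smooth for $t>0$, that $f'=O(t^{-1/2})$ at small $t$, and that $u'=O(\min(t^{1/2},t^{-1/2}))$. With \eqref{smallk} and $\Gamma'(\frac32)/\Gamma(\frac32)=2-\gamma_E-2\log2$, it also gives $f=f_0+f_1+r$, where
\begin{gather}
f_0=\frac{4t^{3/2}}{3\sqrt\pi},\qquad
f_1=\frac{2t^{1/2}}{\sqrt\pi}\Big(\frac D\pi\log t+\beta\Big),\qquad
\beta=\frac D\pi\Big(\log\frac{4\pi}D-1\Big)+\frac{\log2}\pi,\nonumber\\
r^{(j)}(t)=O(t^{-1/2-j}\log^2t)\qquad(t\ge2).
\label{fexp}
\end{gather}
In particular $f\ge c\sqrt t\,(1+t)$.

Finally, these functions solve the planar equation on a half-line:
\begin{align}
K'*f(t)=\frac{d}{dt}u(-t).
\label{half}
\end{align}
Indeed, the Fourier transforms of the two sides agree for $k\ne0$ by the factorization, so the difference is a polynomial. Both sides vanish as $t\to-\infty$, so the polynomial is zero.

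\subsection{Solution in the bulk and the position of the edge}

At small $k$ we have $\hat K=2\pi D|k|-2\pi D^2k^2+O(|k|^3)$. Accordingly, we split convolution with $K'$ into $T_0+T_1+T_2$, where $T_0=2\pi D|\partial|\partial$ and $T_1=2\pi D^2\partial^3$. Acting on a density with resolvent $\mathcal G$, these two operators give $2D\,\mathrm{Re}\,\mathcal G''(x+i0)$ and $-2D^2\,\mathrm{Im}\,\mathcal G'''(x+i0)$, respectively.

Consider the resolvents
\begin{align}
G_0&=\tfrac13(z^2-R^2)^{3/2}-\tfrac13z^3+\tfrac12R^2z,\nonumber\\
G_1&=-\sqrt{z^2-R^2}\Big[R\delta+\frac D\pi z\log\frac{z-R}{z+R}\Big]+R\Big(\delta-\frac{2D}\pi\Big)z,
\end{align}
with parameters $R$ and $\delta$. Their densities on $[-R,R]$ are
\begin{align}
\rho_0=\frac{(R^2-x^2)^{3/2}}{3\pi},\qquad
\rho_1=\frac{\sqrt{R^2-x^2}}\pi\Big[R\delta+\frac D\pi x\log\frac{R-x}{R+x}\Big].
\label{bulk}
\end{align}
The coefficients of $1/z$ give $\int\rho_0=R^4/8$ and $\int\rho_1=R^3(\frac\delta2-\frac D{3\pi})$. On the cut, $\mathrm{Re}\,G_1-D\,\mathrm{Im}\,G_0'$ is linear in $x$. Therefore
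\begin{align}
T_0\rho_0=-4Dx,\qquad T_0\rho_1+T_1\rho_0=0\qquad(|x|<R).
\label{bulkeq}
\end{align}
The same computation with $(z-R)^{3/2}$ and $(z-R)^{1/2}(\frac D\pi\log(z-R)+\beta)$ gives
\begin{align}
T_0f_0=0,\qquad T_0f_1+T_1f_0=0\qquad(t>0).
\label{edgeeq}
\end{align}

Put $x=R-t$. For $t\ll R$, the leading terms of $\rho_0$ and $\rho_1$ are $\alpha f_0(t)$ and $\alpha f_1(t)$, provided that
\begin{align}
\alpha=\frac{R^{3/2}}{\sqrt{2\pi}},\qquad
\delta=\beta+\frac D\pi\log2R=\frac D\pi\Big(\log\frac{8\pi R}D-1\Big)+\frac{\log2}\pi.
\label{delta}
\end{align}
We make this choice. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. Our trial density, supported on $[-R,R]$, is
\begin{align}
\rho_*(x)=\rho_0(x)+\rho_1(x)+\alpha\chi(x/R)\,r(R-x)+\alpha\chi(-x/R)\,r(R+x).
\label{trial}
\end{align}
Its mass depends continuously on $R$, and the last two terms contribute $O(R^2\log^2R)$. For large $\lambda$ we can thus choose $R$ such that $\int\rho_*=\lambda$, and then
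\begin{align}
R=(8\lambda)^{1/4}-\frac D\pi\Big(\log\frac{8\pi R}D-\frac53\Big)-\frac{\log2}\pi+\tO(R^{-1}).
\label{R}
\end{align}

Appendix A establishes the following properties of $\rho_*$. With $t=R-|x|>0$,
\begin{align}
\rho_*\ge cR^{3/2}t^{1/2}(1+t),\qquad |\rho_*'|\le CR^{3/2}(t^{-1/2}+t^{1/2}).
\label{pos}
\end{align}
Moreover, there is a constant $\mu_*$ such that
\begin{align}
2Dx^2+K*\rho_*-\mu_*=U_*+E,\qquad \|E\|_{L^1}+\|E'\|_{L^2}=\tO(R).
\label{residual}
\end{align}
Here $U_*$ is even and nonnegative, and vanishes on $[-R,R]$. For a fixed $t_0$, it satisfies
\begin{align}
U_*(R+t)&=\alpha u(t)+\tO(R^{1/2})(1+t)^2&&(t\ge0),\nonumber\\
U_*(R+t)&\ge c\,(R^{3/2}+t^2)&&(t\ge t_0).
\label{Ustar}
\end{align}

\subsection{Comparison with the exact solution}

Let $\omega=\rho-\rho_*$. For a test function $\varphi$,
\begin{align}
\Big|\int\varphi\,\omega\Big|\le C\big(\|\varphi\|_{L^1}+\|\varphi'\|_{L^2}\big)\big(1+\sqrt{\log\lambda}\,\|\omega\|_K\big).
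\end{align}
To see this, pass to Fourier space. Use $|\hat\omega|\le2\lambda$ for $|k|<1/\lambda$, and the Cauchy--Schwarz inequality with \eqref{Kbound} elsewhere. On the other hand, \eqref{EL}, \eqref{residual} and $\int\omega=0$ give
\begin{align}
\|\omega\|_K^2=\int(U-U_*-E)\,\omega=-\int U\rho_*-\int U_*\rho-\int E\omega\le-\int E\omega .
\end{align}
The two inequalities imply
\begin{align}
\|\omega\|_K=\tO(R),\qquad \int\varphi\,\omega=\tO(R)\big(\|\varphi\|_{L^1}+\|\varphi'\|_{L^2}\big).
\label{close}
\end{align}
This error is small even near the edge, where $\rho_*$ is of order $R^{3/2}$.

The weight in \eqref{gamma} magnifies the interior exponentially, so we must also show that $U$ vanishes there exactly. Let $Y=\min(K'',A)$ for $x\neq0$. Since $K''\simeq2/x^2$ near the origin, we can fix $A>0$ so large that $\int Y>0$. Let $x$ be a point with $U(x)>0$ and $t=R-|x|\ge1$. Then $\rho$ vanishes near $x$, and
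\begin{align}
U''(x)\ge Y*\rho(x)=\rho_*(x)\int Y+O(R^{3/2}t^{1/2})+\tO(R).
\end{align}
We used \eqref{close}, the bound on $\rho_*'$ in \eqref{pos}, and $Y=O(x^{-4})$. By \eqref{pos}, the right-hand side is positive for $t\ge t_1-1$, where $t_1$ is a sufficiently large constant. Hence $U$ has no positive local maximum in $|x|\le R-t_1+1$. By \eqref{pos} and \eqref{close}, the support of $\rho$ meets $[R-t_1,R-t_1+1]$ and its mirror image, so $U$ has a zero in each of these intervals. It follows that
\begin{align}
U(x)=0\qquad(|x|\le R-t_1).
\label{nogap}
\end{align}

Now \eqref{smooth} applies in the bulk. Let $\theta$ be a smooth even bump function of unit mass, and $\theta_\epsilon(x)=\theta(x/\epsilon)/\epsilon$. For $|x|\le0.9R$ and $\epsilon=1/R$, we find $\omega=\theta_\epsilon*\omega+O(\epsilon^2\lambda)=\tO(R^{5/2})$. Thus
\begin{align}
\rho\ge cR^3,\qquad|\rho^{(j)}|\le C_jR^4\qquad(|x|\le0.9R).
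\label{bulkrho}
\end{align}

Lastly, we have
\begin{align}
U=U_*+(E+K*\omega)+c_0,\qquad \|E+K*\omega\|_{L^2}+|c_0|=\tO(R),
\label{UU}
\end{align}
with a constant $c_0$. The $L^2$ bound follows from \eqref{residual} and \eqref{close}, because $\hat K$ is bounded. The bound on $c_0$ then follows from $U=U_*=0$ on $[-1,1]$.

\subsection{The effective coupling}

By \eqref{nogap}, the integral \eqref{gamma} runs over $x\ge R-t_1$. Inserting \eqref{UU}, \eqref{Ustar} and \eqref{fu}, we obtain
\begin{align}
\gamma=\frac{2\sqrt2}{\pi g^2}\,(DR)^{3/2}\,B\Big(\frac\pi D\Big)\,e^{-\pi R/D}\,\big(1+\tO(R^{-1/2})\big).
\label{gammaR}
\end{align}
Equation \eqref{R} and the duplication formula give
\begin{gather}
e^{-\pi R/D}=\frac{8\pi R}D\,2^{1/D}e^{-5/3}\,e^{-\pi(8\lambda)^{1/4}/D}\big(1+\tO(R^{-1})\big),
\label{extra}\\
2^{1/D}B\Big(\frac\pi D\Big)=\frac{\Gamma(1+\frac1D)}{e\,\Gamma(1+\frac1{2D})^2}.\nonumber
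\end{gather}
Since $R^{5/2}/g^2=2^{15/8}N\lambda^{-3/8}(1+\tO(R^{-1}))$, this proves \eqref{result1}.

Both ingredients can be compared with earlier work. The coefficient of the potential found in \cite{AIS} is $\frac D\pi NA(D)\,x_m^{-5/2}e^{-\pi x_m/D}$, where $A(D)$ is the integral in their (4.19). Cauchy's formula around the negative axis gives
\begin{align}
\frac{B(\kappa)}{\sqrt\kappa}=\frac1{\pi D}\int_0^\infty\frac{\sin(2Ds)\tan(s/2)}{s^{5/2}B(s)\,(s+\kappa)}\,ds .
\end{align}
At $\kappa=\pi/D$, this evaluates their integral as $A(D)=16\sqrt{2D}\,B(\pi/D)$. Their coefficient therefore agrees with \eqref{gammaR} for $x_m=R$. Also, the part of $\delta$ in \eqref{delta} proportional to $D$ is exactly the increase of the effective radius implied by Kirchhoff's capacitance $\frac{R^2}{4h}+\frac R{4\pi}(\log\frac{16\pi R}h-1)$ at plate separation $h=2D$ \cite{Hutson}. The difference in the power of $\lambda$ between \eqref{old} and \eqref{new} is the factor $R$ in \eqref{extra}.

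For later use, define $W_p=g^{-2}P_p*U$. From \eqref{P} and \eqref{nogap},
\begin{align}
W_p(y)&=\gamma\sin\frac{\pi p}D\cosh\frac{\pi y}D\,\big(1+O(e^{-\pi R/2D})\big)&&(|y|\le R/2),\label{W1}\\
W_p(y)&\ge c\,\gamma\,e^{\pi|y|/D}&&(|y|\le R-t_1).\label{W2}
\end{align}
By \eqref{UU}, $P_p*U=P_p*U_*+\tO(R)$ uniformly. The lower bound in \eqref{Ustar} then gives
\begin{align}
W_p(y)\ge c\,g^{-2}\big(1+(|y|-R)^2\big)\qquad(|y|\ge R-t_1).
\label{W3}
\end{align}

\section{NS5-brane limit beyond the planar sector}

We now treat the full integral. Fix $D$, $d_1,\dots,d_n$ and $b>0$, and let $N,\lambda\to\infty$ with
\begin{align}
(\log N)^{-b}\le\gamma\le(\log N)^b .
\label{window}
\end{align}
We show that, uniformly over measurable $F$ with $|F(y)|\le e^{b\sum_a|y_a|}$,
\begin{align}
\boxed{\ Z[F]=\mathcal C\prod_ae^{-\frac{2d_a^3}{3g^2}+\frac12\|P_{d_a}\|_K^2}\,
\Big(Z_{\LST}[F]+O(N^{-1/10})\,Z_{\LST}[1]\Big)\ }
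\label{result2}
\end{align}
where $\mathcal C>0$ depends only on $N$, $g$, $D$ and $\bar d=\sum_ad_a$.

In this section, $\tO$ denotes a bound up to a fixed power of $\log N$. By \eqref{gammaR} and \eqref{window}, $R\simeq\frac D\pi\log N$, and both $e^{\pi R/D}$ and $g^{-2}$ equal $N$ up to such powers.

\subsection{Screening by the largest block}

Let $\rho_N=\rho/g^2$ and $\nu=\sum_i\delta_{x_i}-\rho_N$. Let $\sigma$ be a linear combination of a bounded number of translates of the $P_p$, with bounded coefficients, and put $h=K*\sigma$. We write $\langle\cdots\rangle_\sigma$ for the average over $x$ with weight $e^{-H-\sum_ih(x_i)}$. All estimates below are uniform in $\sigma$, because $h$ and its derivatives are uniformly bounded.

Let $\|\cdot\|_{(m)}$ be the sum of the $L^1$ norms of all derivatives up to order $m$. Fourier transformation gives, for functions $\varphi$ of one variable and $\mathcal A$ of two variables,
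\begin{align}
\Big|\int\varphi\,d\nu\Big|\le C\|\varphi\|_{(2)}\,\mathcal N,\qquad
\Big|\iint\mathcal A\,d\nu\,d\nu\Big|\le C\|\mathcal A\|_{(4)}\,\mathcal N^2,
\label{test}
\end{align}
where $\mathcal N=\int|\hat\nu(k)|(1+k^2)^{-1}dk$. In appendix B, we prove the rough bound
\begin{align}
\langle\mathcal N^4\rangle_\sigma=\tO(N^2).
\label{conc}
\end{align}

We improve this for the statistics $X[\xi]=\int(K*\xi')\,d\nu$. For smooth $\xi$ supported in $|x|\le0.8R$, we claim that
\begin{align}
\langle X[\xi]\rangle_\sigma=-(\xi',\sigma)_K+\tO(N^{-1/9})\,\|\xi\|_{(7)}.
\label{screen}
\end{align}
In other words, the largest block screens the source $\sigma$.

First let $\xi$ be supported in $|x|\le0.9R$, and set
\begin{align}
\psi=\xi/\rho_N,\qquad \mathcal A(x,x')=(\psi(x)-\psi(x'))\,K'(x-x').
\end{align}
We have $\mathcal A=(x-x')K'(x-x')\int_0^1\psi'(x'+\tau(x-x'))\,d\tau$. The function $xK'(x)$ is smooth, and it is integrable together with its derivatives. With \eqref{bulkrho}, this gives
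\begin{align}
\|\psi\|_{(m)}=\tO(N^{-1})\|\xi\|_{(m)},\qquad
\|\mathcal A\|_{(m)}=\tO(N^{-1})\|\xi\|_{(m+1)}.
\label{norms}
\end{align}
For a smooth function $\mathcal O(x)$ that is bounded together with its gradient, integration by parts yields the loop equation
\begin{align}
\langle\mathcal O\mathcal D\rangle_\sigma=\Big\langle\sum_i\psi(x_i)\,\partial_i\mathcal O\Big\rangle_\sigma,\qquad
\mathcal D=\sum_i\big[\psi(x_i)(\partial_iH+h'(x_i))-\psi'(x_i)\big].
\label{loop}
\end{align}
Since $\mathcal A(x,x)=-2\psi'(x)$, the last term supplies the diagonal of $\frac12\sum_{i,j}\mathcal A(x_i,x_j)$. Expanding around $\rho_N$ and using $\psi U'=0$, we find the exact identity
\begin{align}
\mathcal D=-X[\xi]-(\xi',\sigma)_K+\int\psi h'\,d\nu+\frac12\iint\mathcal A\,d\nu\,d\nu .
\label{D}
\end{align}

By \eqref{test}, \eqref{conc} and \eqref{norms}, the last three terms of \eqref{D} have root mean square $\tO(1)\|\xi\|_{(5)}$. For $\mathcal O=X[\xi]$, the right-hand side of the loop equation is bounded by $N\sup|\psi|\sup|K*\xi''|=\tO(1)\|\xi\|_{(5)}^2$. The Cauchy--Schwarz inequality then gives
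\begin{align}
\langle X[\xi]^2\rangle_\sigma^{1/2}=\tO(1)\,\|\xi\|_{(5)}.
\label{var}
\end{align}

Now restrict the support of $\xi$ to $|x|\le0.8R$, and let $\nu_\epsilon=\theta_\epsilon*\nu$. Because $\theta$ is even, replacing $\nu$ by $\nu_\epsilon$ changes the last term of \eqref{D} by at most $C\epsilon^2\|\mathcal A\|_{(6)}\mathcal N^2$. After the replacement, that term equals
\begin{align}
\int\psi\,\nu_\epsilon\,(K'*\nu_\epsilon)\,dx=-\int\psi(x)\,\nu_\epsilon(x)\,X[\theta_\epsilon(\cdot-x)]\,dx .
\end{align}
The root mean square of $\nu_\epsilon(x)$ is $\tO(N^{1/2}\epsilon^{-2})$ by \eqref{conc}. That of the last factor is only $\tO(\epsilon^{-5})$, by \eqref{var}. Hence
\begin{align}
\Big\langle\Big|\iint\mathcal A\,d\nu\,d\nu\Big|\Big\rangle_\sigma=\tO\big(\epsilon^2+N^{-1/2}\epsilon^{-7}\big)\|\xi\|_{(7)}.
\end{align}
We take $\epsilon=N^{-1/18}$. The mean of $\int\psi h'd\nu$ is $\tO(N^{-1/2})\|\xi\|_{(2)}$, so the equation $\langle\mathcal D\rangle_\sigma=0$ proves \eqref{screen}.

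For a Schwartz function $\xi$, insert a smooth cutoff that equals $1$ for $|x|\le\frac34R$ and $0$ for $|x|\ge0.8R$, and estimate the outer part by \eqref{test} and \eqref{conc}. Then \eqref{screen} holds with the additional error
\begin{align}
\tO(N^{1/2})\sum_{j\le3}\int_{|x|\ge3R/4}|\xi^{(j)}|\,dx .
\end{align}
In particular, if $|\xi^{(j)}(x)|\le Ce^{-\pi|x-y|/D}$ for $j\le7$, then for every real $y$,
\begin{align}
\langle X[\xi]\rangle_\sigma+(\xi',\sigma)_K=\tO(N^{-1/9})\min\big(e^{\pi|y|/D},N^{3/4}\big).
\label{screen2}
\end{align}

\subsection{Integration over the largest block}

Define
\begin{align}
\mathcal F(\sigma)=\log\Big\langle e^{-\int K*\sigma\,d\nu}\Big\rangle_0-\frac12\|\sigma\|_K^2,\qquad
\sigma_y=\sum_aP_{d_a}(\cdot-y_a),
\end{align}
where $\langle\cdots\rangle_0$ has the weight $e^{-H}$. Along a path with $\partial_\tau\sigma=-\xi'$, the derivative $d\mathcal F/d\tau$ is the left-hand side of \eqref{screen2}.

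We first join $\bar dP_1$ to $\sum_aP_{d_a}$ by a straight line. The two have equal mass, so $\xi$ can be taken to decay like $e^{-\pi|x|/D}$. We then follow $\sigma_{\tau y}$ for $0\le\tau\le1$, for which $\xi=\sum_ay_aP_{d_a}(\cdot-\tau y_a)$. By \eqref{W2} and \eqref{W3},
\begin{align}
(1+|y|)\min\big(e^{\pi|y|/D},N^{3/4}\big)=\tO(1)\,W_p(y).
\end{align}
Therefore, uniformly on all of $\mathbb R^n$,
\begin{align}
\mathcal F(\sigma_y)=\mathcal F(\bar dP_1)+\tO(N^{-1/9})\,\mathcal W(y),\qquad
\mathcal W(y)=\sum_aW_{d_a}(y_a).
\label{Fy}
\end{align}

The $x$-integral in \eqref{Z} equals $\int e^{-H}d^Nx$ times
$\exp[-(\sigma_y,\rho_N)_K+\frac12\|\sigma_y\|_K^2+\mathcal F(\sigma_y)]$.
The cross terms of $\frac12\|\sigma_y\|_K^2$ turn $K_{pq}$ into $\tilde K_{pq}$. From $P_p*(2Dx^2)=2py^2+\frac23p(D^2-p^2)$ and \eqref{EL}, we also have
\begin{align}
\frac{2py^2}{g^2}+P_p*K*\rho_N(y)=W_p(y)+\frac{2p^3}{3g^2}+\frac p{g^2}\Big(\frac\mu D-\frac{2D^2}3\Big).
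\end{align}
Summed over the $y_a$, the last term depends on the $d_a$ only through $\bar d$, and we absorb it in $\mathcal C$. Thus $Z[F]$ is the prefactor in \eqref{result2} times
\begin{align}
\int d^ny\,F(y)\prod_{a<a'}e^{-\tilde K_{d_ad_{a'}}(y_a-y_{a'})}\exp\Big[-\big(1+\tO(N^{-1/9})\big)\mathcal W(y)\Big].
\label{almost}
\end{align}

It remains to compare this with \eqref{ZLST}. Let $\mathcal V(y)$ be the potential in \eqref{ZLST}, and let $\mathcal V_0=\mathcal V(0)=\tO(1)$. In the cube $\max_a|y_a|\le R/2$, \eqref{W1} shows that the two exponentials differ by at most
\begin{align}
\tO(N^{-1/9})\,e^{-\mathcal V_0}\,\mathcal V\,e^{-(\mathcal V-\mathcal V_0)/2}.
\end{align}
The pair factors are bounded, so by \eqref{window} the cube contributes $\tO(N^{-1/9})e^{-\mathcal V_0}$ to the difference of the integrals. Outside the cube, $\mathcal V$ exceeds $N^{1/3}(1+\sum_ay_a^2)$, and so does $\mathcal W$ by \eqref{W2} and \eqref{W3}. That region contributes $O(e^{-cN^{1/3}})$, which is smaller.

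Finally, restrict $Z_{\LST}[1]$ to $|y_a|\le\min(1,\gamma^{-1/2})$, where each pair factor is at least $c(y_a-y_{a'})^2$. This gives $e^{-\mathcal V_0}=\tO(1)Z_{\LST}[1]$ and completes the proof of \eqref{result2}.

\subsection{The double scaling limit in PWMM}

Let $N,\lambda\to\infty$ with $g_{\LST}$ in \eqref{new} fixed. By \eqref{result1}, $\gamma=g_{\LST}^{-1}(1+o(1))$. The normalized averages of \eqref{ZLST} are smooth in $\gamma>0$. Hence \eqref{result2} gives, for every $\epsilon>0$,
\begin{align}
\frac{Z[F]}{Z[1]}=\frac{Z_{\LST}[F]}{Z_{\LST}[1]}\bigg|_{\gamma=1/g_{\LST}}+O\big((\log N)^{-1/2+\epsilon}\big).
\label{limit}
\end{align}
The joint distribution of the $y_a$ thus converges in total variation. All correlators of $\Tr M_s^k$ and $\Tr\,e^{zM_s}$ with $s\le\Lambda$ converge as well. If one fixes the exact quantity \eqref{gamma} instead of $g_{\LST}$, the error is $O(N^{-1/10})$.

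No other power of $\lambda$ gives a nondegenerate limit. Suppose that $N\lambda^{-\zeta}e^{-\pi(8\lambda)^{1/4}/D}$ is fixed. Then $\lambda^{1/4}$ is of order $\log N$ and $\gamma$ is of order $\lambda^{\zeta-3/8}$, so \eqref{window} holds and \eqref{result2} applies.

For $\zeta<3/8$ we have $\gamma\to0$. Then $Z_{\LST}[1]$ diverges, while the integral over any bounded set stays bounded. The distribution escapes to infinity.

For $\zeta>3/8$ we have $\gamma\to\infty$. Rescale $y\to y/\sqrt\gamma$ and use the behavior of \eqref{pair} at the origin. By dominated convergence, the blocks become independent Gaussian unitary ensembles, and
\begin{align}
\langle\Tr M_s^2\rangle=\frac{\big(DN_2^{(s)}\big)^2}{\pi^2\gamma\,\sin\frac{\pi D_s}D}\,(1+o(1))\qquad(s\le\Lambda).
\end{align}
The limit \eqref{old} is the case $\zeta=5/8$, for which $\gamma\simeq c_D\lambda^{1/4}/\tilde g_s$. At any fixed $\tilde g_s$, therefore,
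\begin{align}
\langle\Tr M_s^2\rangle=\frac{\big(DN_2^{(s)}\big)^2}{\pi^2c_D\sin\frac{\pi D_s}D}\,\frac{\tilde g_s}{\lambda^{1/4}}\,(1+o(1))\ \longrightarrow\ 0 .
\label{collapse}
\end{align}

\section{Summary and discussion}

We proved that the eigenvalue integral of the quarter-BPS sector of PWMM has an interacting NS5-brane limit, for any number $D\ge2$ of fivebranes and any fixed set of smaller blocks. The coupling to be fixed is \eqref{new}. Equation \eqref{result2} also determines the ratios of the integrals \eqref{Z} for vacua that share the largest block and the total matrix size, since $\mathcal C$ cancels in them.

The correction is consistent with the electrostatic form of the limit in \cite{Ling,AIMSW}. That form is written in terms of the actual radius of the disk, and has the same dependence on it as \eqref{gammaR}. The step that fails is the use of the leading value of the radius inside the exponential. The decay in \eqref{collapse} is only of order $1/\log N$. It would be hard to distinguish from convergence to a nonzero value in the range $20\le N\le100$ simulated at fixed $\tilde g_s$ in \cite{AIMSW}.

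Several questions remain open. We took the localization formula as given, without instanton contributions. We did not treat operators of the largest block, operators outside the BPS sector, or limits in which $D$ grows with $N$. The identification of \eqref{ZLST} with a sector of LST still rests on the gauge/gravity correspondence. We also do not expect the exponents in our error terms to be optimal.

\appendix
\section{Derivation of \eqref{pos}--\eqref{Ustar}}

By symmetry, it suffices to prove these statements for $x\ge0$. Put $t=R-x$ and write $\eta=\rho_*-\alpha f(t)=\eta_0+\eta_1+\eta_2$, where
\begin{gather*}
\eta_0=\rho_0-\alpha f_0(t),\qquad \eta_1=\rho_1-\alpha f_1(t),\\
\eta_2=\alpha(\chi(x/R)-1)\,r(R-x)+\alpha\chi(-x/R)\,r(R+x).
\end{gather*}
All three vanish for $t<0$. For $0<t\le\frac32R$, the matching condition \eqref{delta} gives
\begin{align}
\eta_0=R^{1/2}t^{5/2}a_0,\qquad
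\eta_1=R^{1/2}t^{3/2}\Big(a_1\log\frac tR+a_2+a_3\delta\Big),
\label{eta}
\end{align}
where the $a_i$ are fixed smooth functions of $t/R$. By \eqref{fexp}, $\eta_2$ vanishes for $t\le R/2$, and $\eta_2^{(j)}=\tO(R^{1-j})$ for $t\le\frac32R$.

For $t\le\epsilon R$ with a small fixed $\epsilon$, \eqref{eta} and $f\ge c\sqrt t(1+t)$ show that $|\eta|\le\alpha f/2$. For $\epsilon R\le t\le R$, we have $\rho_*=\rho_0+\tO(R^2)$. This proves the first bound in \eqref{pos}. The second follows by differentiating the same expressions. We also obtain
\begin{align}
\eta^{(j)}&=\tO(R^{1/2})\,t^{5/2-j}&&(1\le t\le\tfrac32R),\nonumber\\
\eta&=\tO(R^{1/2})(1+t)^{5/2}&&(t\ge0).
\label{etabound}
\end{align}
For $t>\frac32R$, the last bound follows from $|\eta|\le\rho_*+\alpha f$.

Let $\Phi=2Dx^2+K*\rho_*-\mu_*$, with $\mu_*$ chosen so that $\Phi(0)=0$, and let $\Delta(x)=\Phi(x)-\alpha u(x-R)$. By \eqref{half}, $\Delta'=4Dx+K'*\eta$. For $2\le t\le R$, equations \eqref{bulkeq} and \eqref{edgeeq} reduce this to
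\begin{align}
\Delta'=T_1\eta_1+(T_0+T_1)\eta_2+T_2\eta .
\end{align}
We show that each term is $\tO(R^{1/2})t^{-3/2}$.

For the first term, this follows from \eqref{eta}. For the second, $T_1\eta_2=\tO(R^{-2})$, and $T_0$ is the finite-part integral with kernel $4D/(x-x')^3$. The region $|x-x'|\le R/2$ contributes $\tO(R^{-1})$ by the bounds on the derivatives of $\eta_2$. The rest contributes $\tO(R^{-1})$ by \eqref{fexp}.

For the third term, the Fourier symbol of $T_2$ is $O(k^4)$ at the origin, and its kernel is $O(|x|^{-5})$ at infinity. Thus $T_2$ annihilates cubic polynomials, and we may subtract from $\eta$ its cubic Taylor polynomial at $x$. This also removes the contact terms and makes the $O(|x-x'|^{-3})$ singularity integrable. Splitting the integral at $|x-x'|=t/2$, we get
\begin{align}
|T_2\eta(x)|\le{}& C\log(2+t)\sup_{|x'-x|\le t/2}|\eta^{(4)}(x')|+C\sum_{j\le3}t^{j-4}|\eta^{(j)}(x)|\nonumber\\
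&+C\int_{|x'-x|>t/2}\frac{|\eta(x')|}{|x-x'|^5}\,dx'.
\end{align}
By \eqref{etabound}, this has the required size. Integrating $\Delta'$ from $x=0$, we conclude that
\begin{align}
\Delta'=\tO(R^{1/2})\,t^{-3/2},\qquad\Delta=\tO(R^{1/2})\,t^{-1/2}\qquad(2\le t\le R).
\label{Din}
\end{align}

For $t\le2$, including all negative $t$, we use $\Delta''=4D+K''*\eta$. The kernel has a finite-part singularity $2/x^2$ and decays like $x^{-4}$. By \eqref{eta}, the H\"older norm of $\eta'$ with exponent $\frac14$ on $t\le4$ is $\tO(R^{1/2})$. Together with \eqref{etabound}, this gives $\Delta''=\tO(R^{1/2})$, so that
\begin{align}
|\Delta|+|\Delta'|=\tO(R^{1/2})(1+|t|)^2\qquad(t\le2).
\label{Dout}
\end{align}

Fix $t_0$ such that $u(t_0)>0$ and $K'>0$ on $[t_0,\infty)$. Then $\Phi(R+t_0)\ge cR^{3/2}$ by \eqref{Dout}. Since $\rho_*\ge0$, we also have $\Phi'\ge4Dx$ for $x\ge R+t_0$. Let $\chi_1$ decrease smoothly from $1$ for $x\le R+t_0$ to $0$ for $x\ge R+t_0+1$. Define
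\begin{align}
E=\chi_1\Delta,\qquad U_*=\Phi-E=\chi_1\,\alpha u(x-R)+(1-\chi_1)\Phi
\end{align}
for $x\ge0$, and extend both evenly. Then $U_*$ is nonnegative and vanishes on $[-R,R]$. Equations \eqref{residual} and \eqref{Ustar} follow from \eqref{Din}, \eqref{Dout} and the lower bounds on $\Phi$ and $\Phi'$.

\section{Derivation of \eqref{conc}}

We use a regularized energy, in the manner of \cite{MM}. By \eqref{EL},
\begin{align}
H=g^{-4}I[\rho]+g^{-2}\sum_iU(x_i)+\frac12\iint_{x\ne x'}K(x-x')\,d\nu\,d\nu .
\end{align}
The mean of $H$ in the product measure $(\rho_N/N)^{\otimes N}$ is at most $g^{-4}I[\rho]$, and $\rho_N/N\le C$. Jensen's inequality therefore gives
\begin{align}
\int e^{-H}d^Nx\ge e^{-g^{-4}I[\rho]-CN}.
\end{align}

Define $K_N$ by $\hat K_N=e^{-|k|/N}\hat K$. This replaces $j$ by $j+1/N$ in the logarithms in \eqref{K}. Hence $K_N(0)=O(\log N)$ and, uniformly in $x$,
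\begin{align}
K-K_N=\log\Big(1+\frac1{N^2x^2}\Big)+O(N^{-1}).
\end{align}
The logarithm is positive and has integral $2\pi/N$. In the double integral, it contributes negatively only through the cross terms between the $x_i$ and $\rho_N$. These are $O(N)$ because $\rho_N\le CN$. Thus
\begin{align}
\iint_{x\ne x'}K\,d\nu\,d\nu\ge\mathcal E-CN\log N,\qquad
\mathcal E=\int\hat K_N|\hat\nu|^2\,\frac{dk}{2\pi}.
\end{align}

By \eqref{nogap}, $\mu=K*\rho(0)$. Since $K$ is integrable and $\rho\le C\lambda$, it follows that $U\ge\max(0,2Dx^2-C\lambda)$, and so $\int e^{-U/g^2}dx\le C\sqrt\lambda$ for $g\le1$. The source $h$ changes the weight by a factor between $e^{-CN}$ and $e^{CN}$. Combining these bounds gives
\begin{align}
\langle e^{\mathcal E/2}\rangle_\sigma\le e^{CN\log N},
\end{align}
and hence $\langle\mathcal E^2\rangle_\sigma=\tO(N^2)$.

In the integral defining $\mathcal N$, we use $|\hat\nu|\le2N$ for $|k|<1/N$ and for $|k|>N$. In between, we use the Cauchy--Schwarz inequality and \eqref{Kbound}. The result is $\mathcal N\le C+C\sqrt{\mathcal E\log N}$, which proves \eqref{conc}.

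\end{document}
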